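\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ising}{\mathrm{Ising}}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\TT}{\mathcal{TT}_3}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
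\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Composites beyond the pointed case]{Finite Composites of the Fibonacci Category with Weakly Integral and Near-Group Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite composites of the Fibonacci category with an arbitrary weakly integral fusion category, without assuming unitarity. Apart from the image of the second factor, the only invariants are a subcategory satisfying a Tannakian condition and an overcategory of index at most two. In particular, there are exactly three Fibonacci--Ising composites. The same description holds for every fusion category with no Fibonacci object in its Morita class, unless some bimodule satisfies a quadratic fusion rule. We show that this exception occurs. It is realized by a fusion category of rank $24$, generated by a Fibonacci object and a near-group category of type $\Z/5+5$.
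\end{abstract}

\maketitle

\section{Introduction}

Two finite-index subfactors $N\subset P$ and $P\subset M$ give two tensor categories of $P$--$P$ bimodules. When $N\subset M$ has finite depth, these generate a fusion category. Composing subfactors therefore leads to the problem of finding all fusion categories generated by the images of two given ones \cite{IMP}. A \emph{finite composite} of the Fibonacci category $\Fib$ with a fusion category $\cD$ is a dominant tensor functor $\Fib*\cD\to\cE$ with fusion target. Composites are compared by tensor equivalences that intertwine the source functors.

Bisch and Haagerup studied composition for two finite groups \cite{BH}. Liu solved the unitary problem for $\cD=\Vec_{\Z/2}$ and $\cD=\Fib$ \cite{Liu}, and Edie-Michell considered cyclic groups \cite{EM}. He and Liu classified the finite composites of $\Fib$ with every pointed category \cite[Theorem~9.4]{HL}. These are crossed products of tensor powers of $\Fib$ or of the rank-six category $\TT$. They also showed that the fusion categories generated by Fibonacci objects have an ADE classification \cite{HL2}. The pointed argument conjugates the Fibonacci object by invertible objects, and the Ising case is posed as a problem in \cite[Section~12.2]{HL}.

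We treat second factors whose objects need not be invertible. For a fusion subcategory $\cK\subset\cD$, put $[\cD:\cK]=\FPdim\cD/\FPdim\cK$, and let $A_\cK$ be the corresponding \'etale algebra in the center $Z(\cD)$ (Section~\ref{ss:adm}). Call $\cK$ \emph{admissible} if the underlying object of $A_\cK$ lies in $\cK$. Any subcategory containing the adjoint subcategory $\cD_{\rm ad}$ is admissible. Recall that $\cD$ is \emph{weakly integral} if $\FPdim\cD\in\Z$.

\begin{theorem}[Weakly integral factors]\label{thm:main}
Let $\cD$ be weakly integral. Equivalence classes of finite composites $\Fib*\cD\to\cE$ are in bijection with equivalence classes of triples $(p,\cK,\cL)$, where
\begin{enumerate}
\item $p:\cD\to\bar\cD$ is a dominant tensor functor to a fusion category;
\item $\cK\subset\bar\cD$ is an admissible fusion subcategory;
\item $\cL$ is a fusion subcategory with $\cK\subset\cL\subset\bar\cD$ and $[\cL:\cK]\in\{1,2\}$.
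\end{enumerate}
The index $n=[\bar\cD:\cK]$ is an integer, and $\cE$ is Morita equivalent to a crossed product $\cB\rtimes\cD'$ with $\cD'$ Morita equivalent to $\bar\cD$. Here $\cB=\Fib^{\boxtimes n}$ if $\cL=\cK$, and $\cB=\TT^{\boxtimes n/2}$ otherwise.
\end{theorem}

An equivalence of triples is a tensor equivalence of the categories $\bar\cD$ that intertwines the functors $p$ and matches the subcategories. Section~\ref{sec:class} constructs the composite attached to a triple, and we call it \emph{standard}. The subcategory $\cK$ is the centralizer of the Fibonacci object in $\bar\cD$. For pointed $\cD$ the theorem recovers the classification of \cite{HL}, and it shows that the categorical action listed there is determined by the other data. For the Ising category it gives exactly three composites (Corollary~\ref{cor:ising}).

The ADE categories show that some hypothesis on $\cD$ is needed. The natural one is that $\cD$ be \emph{Fibonacci-free}: no fusion category Morita equivalent to $\cD$ contains an object $b$ with $b^{\otimes2}\cong\one\oplus b$. Under this hypothesis there is only one possible obstruction.

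\begin{theorem}[Quadratic alternative]\label{thm:alt}
Let $\cE$ be a finite composite of $\Fib$ with a Fibonacci-free fusion subcategory $\cD\subset\cE$, and let $\cK\subset\cD$ be the centralizer of the Fibonacci object. If $\cE$ is not standard, then there are indecomposable separable algebras $B,C\in\cK$, a simple $B$--$C$ bimodule $X$ in $\cD$, and a nonzero $B$--$C$ bimodule $\kappa$ in $\cK$ such that
\[
 X\otimes_C X^*\cong B\oplus(\kappa\otimes_C X^*).
\]
In particular, the normalized dimension of $X$ is an algebraic unit larger than $1$.
\end{theorem}

One would like to remove this exception and prove Theorem~\ref{thm:main} for all Fibonacci-free images $\bar\cD$. That statement is false. Write $\ph=(1+\sqrt5)/2$.

\begin{theorem}[An exceptional composite]\label{thm:exotic}
There is a Fibonacci-free fusion category $\cN$, with simple objects $x\in\Z/5$ and $\rho$ satisfying $\rho^2\cong\bigoplus_x x\oplus5\rho$, which has a nonstandard finite composite $\cE\supset\cN$ with $\Fib$. The category $\cE$ has rank $24$ and Frobenius--Perron dimension $150\ph^6$. Its Fibonacci generator $a$ satisfies $a\rho\not\cong\rho a$ and $a\rho a\rho\cong\rho a\rho a$.
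\end{theorem}

Near-group categories with the fusion rules of $\cN$ are due to Izumi \cite{Iz}; see also \cite{EG}. To our knowledge $\cE$ is new. Its fusion rules are governed by the Hecke algebra of type $B_2$ with unequal parameters $\ph^2$ and $\ph^4$.

\medskip
After the preliminaries, Section~\ref{sec:words} studies alternating words in the Fibonacci object and a suitably normalized bimodule. Sections~\ref{sec:conj} and~\ref{sec:class} produce the crossed products and prove Theorems~\ref{thm:main} and~\ref{thm:alt}. Examples follow in Section~\ref{sec:ex}. The exceptional composite is constructed in Section~\ref{sec:exotic}, using a pentagon calculation given in Appendix~\ref{app}.

\section{Preliminaries on bimodules and crossed products}

\subsection{Conventions}
We work over $\mathbb C$ and use the standard theory in \cite{EGNO}. Tensor signs are usually omitted. We write $\langle U,V\rangle=\dim\Hom(U,V)$, and $U\subset V$ when $U$ is a summand of $V$. A \emph{Fibonacci object} is an object $a$ with $a^2\cong\one\oplus a$. It is simple and self-dual, of dimension $\ph$. It is \emph{positive} if it generates $\Fib$, and then it determines the embedding of $\Fib$ up to isomorphism \cite[Lemma~2.3]{HL}.

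An \emph{algebra} means an indecomposable separable algebra, unless it is called \'etale. For algebras $B,C$ in a fusion category $\cD$, let $\cD(B,C)$ be the category of $B$--$C$ bimodules. Products of bimodules are relative tensor products, $\one$ denotes any unit bimodule, and Frobenius reciprocity holds. The normalized dimension
\[
 d(M)=\FPdim(M)/\sqrt{\FPdim B\,\FPdim C}
\]
is additive and multiplicative. Its square $\FPdim(MM^*)$ is an algebraic integer, at least $1$ for $M\ne0$. The sum of $d(M)^2$ over the simple objects of $\cD(B,C)$ is $\FPdim\cD$.

Suppose $B\in\cK\subset\cD$. Then $\cL\mapsto\cL(B,B)$ is a dimension-preserving bijection from the fusion subcategories of $\cD$ containing $\cK$ to those of $\cD(B,B)$ containing $\cK(B,B)$. Passing to bimodules over the algebra $B\otimes B\in\cK(B,B)$ reverses this construction.

\begin{lemma}\label{lem:wi}
If $\cD$ is weakly integral, then $d(M)^2\in\Z$ for every simple bimodule $M$. Moreover $\cD$ is Fibonacci-free, and the target of any dominant tensor functor from $\cD$ is weakly integral.
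\end{lemma}

\begin{proof}
Each $d(M)^2$ is a Perron eigenvalue, so it bounds the absolute values of its Galois conjugates. These numbers have a rational sum over $\cD(B,C)$, so each is Galois invariant. Since $\ph^2\notin\Z$, no $\cD(B,B)$ has a Fibonacci object. A dominant target $\bar\cD$ is an indecomposable module category in which $d(\one)^2=\FPdim\cD/\FPdim\bar\cD$. Hence $\FPdim\bar\cD$ is rational, and so an integer.
\end{proof}

\subsection{Block categories}
The category $\TT$ is generated by two positive Fibonacci objects $a,b$ with $aba\cong bab$, and has an autoequivalence exchanging them \cite[Section~2.3]{HL}. For a finite graph $\Gamma$ with all degrees at most one, let $\cB_\Gamma$ be the Deligne product of one $\Fib$ for each isolated vertex and one $\TT$ for each edge. It has a distinguished Fibonacci object $a_s$ for each vertex $s$.

\begin{theorem}[He--Liu]\label{thm:HL}
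Let $\cB$ be a fusion category generated by pairwise nonisomorphic positive Fibonacci objects $a_s$. Let $\Gamma$ be the graph joining $s$ to $t$ when $a_sa_t\not\cong a_ta_s$.
\begin{enumerate}
\item Every nonunit simple object of $\cB$ is a product $a_sb$ with $b$ simple, and $\Gamma$ is a forest \cite[Theorem~6.1, Corollary~6.2]{HL}.
\item If all degrees of $\Gamma$ are at most one, then $\cB\simeq\cB_\Gamma$ by an equivalence preserving each $a_s$ \cite[Proposition~6.6, Lemma~6.7]{HL}; see also \cite{HL2}.
\item A tensor autoequivalence of $\Fib$ or $\TT$ that fixes the classes of the distinguished objects is isomorphic to the identity \cite[Lemmas~2.3 and~11.8]{HL}.
\end{enumerate}
\end{theorem}

Let a group $G$ act on $\cB$, and let $\cC=\bigoplus\cC_g$ be $G$-graded. The crossed product $\cB\rtimes\cC$ is $\cB\boxtimes\cC$ with
\[
 (b\boxtimes Y)(b'\boxtimes Y')=b\,g(b')\boxtimes YY'\qquad(Y\in\cC_g).
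\]
Suppose $\cB,\cC\subset\cE$ and $\cB\cap\cC=\Vec$. Reciprocity gives $\Hom(bY,b'Y')=\Hom(b,b')\otimes\Hom(Y,Y')$. An \emph{interchange} is a natural family of isomorphisms $c_{Y,b}:Yb\to g(b)Y$ that is multiplicative in both variables. It makes multiplication a tensor embedding $\cB\rtimes\cC\to\cE$. The next lemma adapts an argument of \cite[Lemma~11.8]{HL}; compare \cite{ENO}.

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item If $\cB$ is generated by Fibonacci objects, there is at most one interchange.
\item Every group action on $\Gamma$ lifts to an action on $\cB_\Gamma$ permuting the $a_s$ accordingly.
\item If $\cB=\cB_\Gamma$ carries this action and $Ya_s\cong a_{gs}Y$ for all simple $Y\in\cC_g$, then an interchange exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Y\in\cC_g$, not necessarily simple. Let $c_Y,c'_Y$ be natural and multiplicative in $b$, with $c_Y$ also commuting with $\End(Y)$. On a Fibonacci object $a$ they differ by an automorphism $t$ of $Y$, so on $a^2$ they differ by $t^2$. The summands $\one$ and $a$ of $a^2$ give $t^2=1$ and $t^2=t$. Hence $t=1$ and $c_Y=c'_Y$. This proves (1).

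By (1), an autoequivalence of a product of blocks that is isomorphic to the identity on each factor is isomorphic to the identity. So Theorem~\ref{thm:HL}(3) holds for $\cB_\Gamma$. The isomorphism is unique, because a monoidal automorphism of the identity acts on $a_s$ by a scalar with $t^2=1$ and $t^2=t$. Each automorphism of $\Gamma$ is realized by permuting and flipping blocks. Uniqueness supplies coherent compositors, which proves (2).

For (3), let $Y\in\cC_g$ be simple. Then $\cB Y=Y\cB$ is free of rank one as a left and as a right $\cB$-module. Hence there are a tensor autoequivalence $\theta$ and isomorphisms $Yb\cong\theta(b)Y$ multiplicative in $b$. Since $\theta(a_s)\cong a_{gs}$, we have $\theta\cong g$. Extend these isomorphisms additively in $Y$. The first paragraph, applied to $YY'$, shows that they are multiplicative in $Y$.
\end{proof}

\subsection{Admissible subcategories}\label{ss:adm}
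Let $Z_\cK(\cD)$ be the relative center of $\cK\subset\cD$. The algebra $A=A_\cK$ is the image of $\one$ under the right adjoint of $Z(\cD)\to Z_\cK(\cD)$. It is a connected \'etale algebra of dimension $[\cD:\cK]$, contained in $A_{\Vec}=\bigoplus_{Y\text{ simple}}YY^*$ \cite[Theorem~4.10]{DMNO}.

Let $\eps:A\to\one$ be the counit of the adjunction. Let $\eps_Y:AY\to Y$ be the half-braiding followed by $1\otimes\eps$. For simple $Y$, these maps are the components of the inclusion $A\subset\bigoplus YY^*$. We have
\begin{equation}\label{eq:eps}
 \eps_Y=\eps\otimes1_Y\iff Y\in\cK,\qquad\qquad \eps_{Yk}=\eps_Y\otimes1_k\quad(k\in\cK).
\end{equation}
Indeed, the objects with $\eps_Y=\eps\otimes1_Y$ form a fusion subcategory $\cK_1\supset\cK$. Adjunction gives $A_\cK\subset A_{\cK_1}$, so $\cK_1=\cK$ by dimension. The second identity follows from the first.

\begin{lemma}\label{lem:adm}
If $\cK$ is admissible, then $A$ generates a Tannakian subcategory of $Z(\cD)$, and there is an algebra $B\in\cK$ with $\cK(B,B)\supset\cD(B,B)_{\rm ad}$. In particular, $[\cD:\cK]$ is an integer.
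\end{lemma}

\begin{proof}
Let $m$ be the double braiding of $A$ with itself. Naturality and \eqref{eq:eps} give $(\eps\otimes1)m=\eps_A=\eps\otimes1$. By adjunction, a morphism into $A\otimes A$ in $Z(\cD)$ is determined by its composite with $\eps\otimes1$. So $m=1$, and $A$ generates a symmetric fusion category. By Deligne's theorem this category has a fiber functor to super vector spaces. A commutative separable superalgebra is even, so the category is $\Rep(G)$ for a finite group $G$.

The regular algebra $O\in\Rep(G)$ has underlying object in $\cK$. Let $B$ be an indecomposable direct factor of its underlying algebra. Since $A\otimes O$ is a free $O$-module in $\Rep(G)$, the bimodule $A\otimes B$ is a multiple of the unit of $\cD(B,B)$. It is also central. Its half-braiding with a simple bimodule $M$ is therefore a scalar matrix, and this matrix is the identity on all summands of $MM^*$.

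Thus for $M\in\cD(B,B)_{\rm ad}$ the half-braiding commutes with the bimodule map $\eps\otimes1:A\otimes B\to B$. This says $\eps_M=\eps\otimes1_M$, so $M\in\cK(B,B)$ by \eqref{eq:eps}.
\end{proof}

\section{Centralizers and alternating words}\label{sec:words}

In Sections~\ref{sec:words} and~\ref{sec:conj}, $\cD$ is Fibonacci-free, and $\cE\supset\cD$ is a fusion category generated by $\cD$ and a positive Fibonacci object $a$.

\subsection{Low and high objects}
Let $B,C$ be algebras in $\cD$, and let $b\in\cE(B,B)$ and $b'\in\cE(C,C)$ be Fibonacci objects. A simple $Z\in\cE(B,C)$ is \emph{left high} if $Z\subset bZ$, and \emph{left low} otherwise. Right high and right low are defined using $b'$. The following lemma has a mirror image, which we also use. Part (1) is the matching property from \cite[Theorem~6.1]{HL}.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item The object $bZ$ is simple exactly when $Z$ is left low. The map $Z\mapsto bZ$ is a bijection from left low to left high objects.
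\item If $Z$ is right low, then $Zb'$ is left high if and only if $Z$ is left high or $bZ\cong Zb'$.
\item If $Y\in\cD(C,C')$, every simple summand of $ZY$ has the same left type as $Z$. In particular, simple objects of $\cD(B,C)$ are low on both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle bZ,bZ\rangle=1+\langle bZ,Z\rangle$. If $Z$ is low, then $bZ$ is simple and $b(bZ)=Z\oplus bZ$. If $Z$ is high, the identity forces $bZ=Z\oplus Z'$ with $Z'$ simple, and then $bZ'=Z$. This proves (1). Part (2) follows from
\[
 \langle bZb',Zb'\rangle=\langle bZ,Z\rangle+\langle bZ,Zb'\rangle.
\]

For (3), by reciprocity it suffices to exclude a left high $Z'\subset ZY$ with $Z$ left low. In that case $Z'\subset bZ'\subset bZY$, so the simple object $bZ$ lies in $Z'Y^*\subset ZYY^*$. Hence left multiplication by $b$ preserves the indecomposable right $\cD(C,C)$-module category generated by $Z$. It defines a Fibonacci object in the dual category, which is Morita equivalent to $\cD$. This is a contradiction. For the last assertion take $Z=\one$.
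\end{proof}

\subsection{The centralizer}
Let $\cK$ consist of the objects $Y\in\cD$ with $aY\cong Ya$. It is closed under products and duals. If $Y\in\cK$ and $V\subset Y$ is simple, then $Va\cong aV'$ for some simple $V'\subset Y$. So $Va$ is left high, and $V\in\cK$ by Lemma~\ref{lem:type}(2). Thus $\cK$ is a fusion subcategory, the \emph{centralizer} of $a$.

By Lemma~\ref{lem:int}, $a$ and $\cK$ generate $\Fib\boxtimes\cK$. Each algebra $B\in\cK$ therefore has a positive Fibonacci bimodule $a\otimes B$, which we again denote by $a$. Types will refer to these objects unless we say otherwise. They commute with all bimodules in $\cK$. For $B,C\in\cK$ and simple $Y\in\cD(B,C)$, passing to underlying objects gives
\begin{equation}\label{eq:cent}
 Ya\text{ is left high}\iff aY\cong Ya\iff Y\in\cK(B,C).
\end{equation}
From now on all algebras in this section lie in $\cK$, and we shorten $Y\in\cK(B,C)$ to $Y\in\cK$.

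Call a simple $X\in\cD(B,C)$ \emph{reduced} if $\one$ is the only simple summand of $XX^*$ or $X^*X$ that lies in $\cK$. For reduced $X$ and simple $k\in\cK$, the product $kX$ is simple, since $\langle kX,kX\rangle=\langle k^*k,XX^*\rangle=1$.

\begin{lemma}\label{lem:red}
Every simple $Y\in\cD$ is a product $kXk'$ of bimodules with $k,k'\in\cK$ and $X$ reduced.
\end{lemma}

\begin{proof}
Let $Y\in\cD(B,C)$ be simple. The largest summand $B'$ of $YY^*$ in $\cK(B,B)$ is the internal endomorphism algebra of $Y$ for the action of $\cK(B,B)$. So $B'$ is an algebra in $\cK$, and $Y$ is a $B'$--$C$ bimodule $Y'$. We have $Y=kY'$, where $k$ is $B'$ viewed in $\cK(B,B')$.

If $B'\ne B$, then $d(k)^2\ge2$, so $d(Y')\le d(Y)/\sqrt2$. The same applies on the right. Dimensions are at least $1$, so repeating these steps ends with a reduced object.
\end{proof}

\subsection{The first alternating relation}
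The next proposition is the main step. Its induction extends the Hom-space computation for alternating words in \cite{IMP} and \cite[Proposition~4.1]{HL}.

\begin{proposition}\label{prop:key}
If $X$ is reduced and $X\notin\cK$, then $XX^*\cong\one\oplus\kappa X^*$ for a bimodule $\kappa\in\cK$, possibly zero.
\end{proposition}

\begin{proof}
Read subscripts modulo $2$, put $X_0=X$ and $X_1=X^*$, and set
\[
 R_i^k=aX_i\,aX_{i+1}\cdots aX_{i+k-2}\,a\qquad(k\text{ letters }a).
\]
Then $(R_i^k)^*=R_{i+k-1}^k$. The letters $Y,Y',V,V'$ denote simple bimodules in $\cD$ for which the products written are defined. Consider the following statements, each for both values of $i$.
\begin{itemize}
\item[$(\mathrm A_k)$] The objects $YR_i^k$ are simple and pairwise nonisomorphic.
\item[$(\mathrm B_k)$] $YR_i^k$ is left high if and only if $Y\in\cK$.
\end{itemize}
Each implies its mirror image by duality. The ``if'' part of $(\mathrm B_k)$ follows from $(\mathrm A_k)$, since $a$ commutes with $\cK$. Both statements hold for $k=1$, by Lemma~\ref{lem:type} and \eqref{eq:cent}.

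\emph{Step 1: the induction.} Assume $(\mathrm A_k)$ and $(\mathrm B_k)$. Put $R=R_i^k$ and $T=X_{i+k-1}$. Then
\[
 \langle YRT,Y'RT\rangle=\sum_{V,V'}\langle V,Y'^*Y\rangle\,\langle V',TT^*\rangle\,\langle VR,RV'\rangle .
\]
The object $R$ is right high, hence so is $VR$, by Lemma~\ref{lem:type}(3). In a nonzero term $RV'$ is therefore right high, so $V'\in\cK$. As $T$ is reduced, $V'=\one$, and then $V=\one$. The sum equals $\langle Y,Y'\rangle$.

So the objects $YRT$ are simple and distinct. They are right low, because $RT$ is right low. Lemma~\ref{lem:type} now gives $(\mathrm A_{k+1})$, and also
\begin{equation}\label{eq:C}
 YR_i^kX_{i+k-1}\text{ is left high}\iff Y\in\cK.
\end{equation}

\emph{Step 2: the relation.} The dimensions of the $R_0^k$ are unbounded, while these objects lie in two fixed finite categories. So they are not all simple, and there is a least $m\ge2$ for which $(\mathrm B_m)$ fails. Note that $(\mathrm A_m)$ holds. Write $R_i=R_i^m$, and let $N_i$ be the set of $Y\notin\cK$ with $YR_i$ left high. For $Y\in N_i$, \eqref{eq:C} and Lemma~\ref{lem:type}(2) give
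\begin{equation}\label{eq:Q}
 YR_i\cong Q_YX_{i+m},\qquad Q_Y:=aYR_i^{m-1}.
\end{equation}
The object $Q_Y$ is simple by $(\mathrm B_{m-1})$, and right high because it ends in $a$. By \eqref{eq:Q},
\begin{equation}\label{eq:Q2}
 Q_Y\subset YR_iX_{i+m+1}.
\end{equation}
Hence the simple object $R_iX_{i+m+1}$ is right high. Taking duals gives $X_{j+1}\in N_j$ for $j=i+m+1$. The same argument applied to $N_j$ gives $X_{i+1}\in N_i$. For this element, \eqref{eq:Q} reads
\begin{equation}\label{eq:rel}
 X_{i+1}R_i\cong R_{i+1}X_{i+m}.
\end{equation}

Multiplying by $X_i$ gives $X_iX_i^*R_i\cong(X_iR_{i+1})X_{i+m}$. The left side contains the left high object $R_i$, so $X_iR_{i+1}$ is left high. Thus $N_{i+1}$ is also nonempty, and \eqref{eq:rel} holds for both values of $i$. Moreover, every summand of $X_iX_i^*R_i$ is left high. As $X_i$ is reduced, every nonunit simple summand of $X_iX_i^*$ belongs to $N_i$.

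\emph{Step 3: the set $N_i$.} Let $Y\in N_i$. By \eqref{eq:Q2} and \eqref{eq:rel}, $Q_Y\subset YX_iR_{i+1}$. So $Q_Y\cong VR_{i+1}$ for some $V\subset YX_i$. Both sides are simple and end in $a$, and by Lemma~\ref{lem:type}(1) we may cancel that letter.

On the left there remains a simple object beginning with $a$, which is left high. On the right there remains $VR_{i+1}^{m-1}X_{i+m+1}$. By \eqref{eq:C}, $V\in\cK$. Now $Y\subset VX_i^*$, and this product is simple, so $Y\cong VX_i^*$. Together with Step~2, this proves the proposition.
\end{proof}

\section{Conjugates and gradings}\label{sec:conj}

\begin{proposition}\label{prop:thin}
If every reduced bimodule is invertible, then the centralizer $\cK$ is admissible.
\end{proposition}

\begin{proof}
Let $V\notin\cK$ be simple, and let $f:V\to A_\cK$ be a morphism in $\cD$. The maps $\eta_Y=\eps_Y(f\otimes1):VY\to Y$ are natural in $Y$. By \eqref{eq:eps}, $\eta_{Yk}=\eta_Y\otimes1$ for $k\in\cK$.

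Write a simple $Y$ as $kXk'$ with $X$ invertible, and put $M=kX\in\cD(\one,C)$. The two properties of $\eta$ make $\eta_M$ a map of right $C$-modules. So $\eta_M$ lies in $\Hom(V,MM^*)=\Hom(V,kk^*)=0$. Since $Y$ is a quotient of $M\otimes k'$, also $\eta_Y=0$. The $\eps_Y$ are the components of an inclusion, so $f=0$.
\end{proof}

Now suppose that $\cK\supset\cD_{\rm ad}$. Let $G$ be the universal grading group of $\cD$. Then $\cK=\bigoplus_{h\in H}\cD_h$ for a subgroup $H$. Put $S=G/H$.

\begin{proposition}\label{prop:graded}
There are pairwise nonisomorphic positive Fibonacci objects $a_s\in\cE$, $s\in S$, uniquely determined by $a_H=a$ and $Ya_s\cong a_{gs}Y$ for simple $Y\in\cD_g$. Their noncommutation graph $\Gamma$ is $G$-invariant, and is empty or a perfect matching. There is a tensor equivalence $\cE\simeq\cB_\Gamma\rtimes\cD$ that is the identity on $\cD$ and preserves each $a_s$.
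\end{proposition}

\begin{proof}
For simple $Y\in\cD$, the algebra $C=Y^*Y$ lies in $\cK$. As a right $C$-module, $Y$ is an invertible bimodule $v$, and $Y=vk$ with $k\in\cK(C,\one)$. Put $a_Y=vav^{-1}$. This is a positive Fibonacci object of $\cE$, and $a_YY\cong vka=Ya$.

Suppose $b,b'$ are Fibonacci objects and $\langle bV,b'V'\rangle\ne0$ for some $V,V'\in\cD$. We claim $b\cong b'$. Otherwise $b'b$ is simple, left high for $b'$, and contained in $V'V^*\in\cD$. This contradicts Lemma~\ref{lem:type}(3).

If the degrees of $Y$ and $Y'$ lie in one coset of $H$, then $Y'\subset Yk$ with $k\in\cK$. Hence $a_{Y'}Y'\subset Yka\cong a_YYk$, and the claim gives $a_Y\cong a_{Y'}$. Conversely, $a_Y\cong a_{Y'}$ implies that $Y^*Y'$ commutes with $a$, so the cosets agree. This defines distinct objects $a_s$, and the claim gives their uniqueness.

For simple $Y\in\cD_g$, choose a simple $Y'$ with degree in $s$. Then $Ya_sY'\cong YY'a\cong a_{gs}YY'$, and all summands of this object are left high for $a_{gs}$. Lemma~\ref{lem:type}(3) and (2) give $Ya_s\cong a_{gs}Y$.

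Let $\cB$ be generated by the $a_s$. By Theorem~\ref{thm:HL}(1), each nonunit simple object of $\cB$ is left high for some $a_s$. Hence $\cB\cap\cD=\Vec$, and $b\mapsto bY$ is fully faithful on $\cB$. The isomorphisms $a_{gs}a_{gt}Y\cong Ya_sa_t$ then show that $G$ preserves $\Gamma$. A finite vertex-transitive forest has degree $0$ or $1$, so $\cB\simeq\cB_\Gamma$. Lemma~\ref{lem:int} gives a tensor embedding $\cB_\Gamma\rtimes\cD\to\cE$. Its image contains $a$ and $\cD$, so it is an equivalence.
\end{proof}

\section{Classification of finite composites}\label{sec:class}

Call a composite \emph{embedded} if $\cD\to\cE$ is fully faithful.

\begin{theorem}\label{thm:std}
Let $\cD$ be Fibonacci-free and $\cK\subset\cD$ admissible. Equivalence classes of embedded finite composites with centralizer $\cK$ are in canonical bijection with the fusion subcategories $\cL$ satisfying $\cK\subset\cL\subset\cD$ and $[\cL:\cK]\in\{1,2\}$.
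\end{theorem}

\begin{proof}
Choose $B$ as in Lemma~\ref{lem:adm}, and put $\cD'=\cD(B,B)$ and $\cK'=\cK(B,B)$. If $(\cE,a)$ is a composite with centralizer $\cK$, then $(\cE(B,B),a\otimes B)$ is a composite of $\cD'$. Its centralizer is $\cK'$, by \eqref{eq:cent}. Passing to bimodules over $B\otimes B\in\cK'$ reverses this operation, since the two operations exchange $\Fib\boxtimes\cK$ and $\Fib\boxtimes\cK'$. So the classification problems for $(\cD,\cK)$ and $(\cD',\cK')$ are equivalent.

By Proposition~\ref{prop:graded}, a composite for $(\cD',\cK')$ determines, and is determined by, an invariant graph $\Gamma$ on $G/H$ that is empty or a perfect matching. Every such graph occurs. Indeed, $\cB_\Gamma\rtimes\cD'$ is generated by $a_H$ and $\cD'$, because $a_{gH}\subset Ya_HY^*$ for $Y\in\cD'_g$, and the centralizer of $a_H$ is $\cK'$.

These graphs correspond to the subgroups of $G$ containing $H$ with index at most two, by taking the stabilizer of the component of the vertex $H$. Such subgroups correspond to the overcategories of $\cK'$ of index one or two, and hence to the categories $\cL$.

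The result does not depend on $B$. For any $\cL_1\subset\cD$ containing $\cK$ with index two, the category generated by $\cL_1$ and $a$ has dimension $\FPdim\cL_1\cdot\FPdim\TT$ if $\cL_1=\cL$. Otherwise it has the smaller dimension $\FPdim\cL_1\cdot(\FPdim\Fib)^2$. This characterizes $\cL$ in terms of $\cE$.
\end{proof}

The composites in Theorem~\ref{thm:std} are the \emph{standard} ones. Explicitly,
\[
 \cE=(\cB_\Gamma\rtimes\cD')(B\otimes B,\,B\otimes B).
\]

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
If $\cE$ is not standard, then $\cK$ is not admissible. By Proposition~\ref{prop:thin}, some reduced $X$ is not invertible. A reduced bimodule in $\cK$ is invertible, so $X\notin\cK$. Proposition~\ref{prop:key} gives $XX^*\cong\one\oplus\kappa X^*$, and $\kappa\ne0$ since $d(X)>1$. Finally, $d(X)\bigl(d(X)-d(\kappa)\bigr)=1$ shows that $d(X)$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
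The functor $\cD\to\cE$ factors, uniquely up to equivalence, as a dominant functor $p:\cD\to\bar\cD$ followed by an embedding. By Lemma~\ref{lem:wi}, $\bar\cD$ is Fibonacci-free, and its simple bimodules have $d(X)^2\in\Z$. No such $d(X)>1$ is a unit. So every embedded composite of $\bar\cD$ is standard by Theorem~\ref{thm:alt}, and Theorem~\ref{thm:std} classifies them.
\end{proof}

\section{Examples and constraints}\label{sec:ex}

\begin{corollary}\label{cor:ising}
An Ising category has exactly three finite composites with $\Fib$:
\[
 \Fib\boxtimes\Ising,\qquad(\Fib\boxtimes\Fib)\rtimes\Ising,\qquad\TT\rtimes\Ising.
\]
Their ranks are $6$, $12$ and $18$. In the last two, the $\Z/2$-grading of $\Ising$ exchanges the two Fibonacci generators.
\end{corollary}

\begin{proof}
Let $\psi$ be the nontrivial invertible object. Under any tensor functor to a fusion category, the object of dimension $\sqrt2$ stays simple, so $\psi$ stays nontrivial. Thus every composite is embedded. The subcategories $\Ising$ and $\langle\psi\rangle$ contain the adjoint subcategory and are admissible. The subcategory $\Vec$ is not admissible, since $\psi\subset A_{\Vec}$. This leaves three pairs $(\cK,\cL)$.
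\end{proof}

\begin{corollary}
Let $G$ be a finite group. Embedded finite composites of $\Fib$ with $\Rep(G)$ correspond to pairs $N'\subset N$ of normal subgroups of $G$ with $N$ abelian and $[N:N']\le2$.
\end{corollary}

\begin{proof}
Fusion subcategories have the form $\Rep(G/N)$. The underlying object of the corresponding algebra is $\mathbb C[N]$ with the conjugation action. It lies in $\Rep(G/N)$ exactly when $N$ is abelian.
\end{proof}

The next statement needs no integrality assumption.

\begin{corollary}
Let $\cD$ be Fibonacci-free and not pointed, with no fusion subcategories other than $\Vec$ and $\cD$. Then $\Fib\boxtimes\cD$ is its only embedded finite composite with $\Fib$.
\end{corollary}

\begin{proof}
Suppose the centralizer is $\Vec$. Then every simple $Y$ is reduced, so $YY^*\cong\one\oplus jY^*$ for some $j\ge0$. If $j>0$, then $Y$ is self-dual and generates a category of rank two, so $Y$ is Fibonacci by \cite{Os}. Hence $j=0$ for all $Y$, and $\cD$ is pointed, a contradiction. So the centralizer is $\cD$.
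\end{proof}

\section{A composite with a near-group category}\label{sec:exotic}

We prove Theorem~\ref{thm:exotic}. As in the ADE construction of \cite{HL2}, we let the two factors act on both sides of a category indexed by a Coxeter group, and then exhibit a braid morphism. The calculation with closed walks is in the spirit of \cite{Liu}.

\subsection{The quadratic factor}\label{ss:calc}
In this section $\cK$ is the Tambara--Yamagami category of $\Z/5$ specified in Appendix~\ref{app}. Its noninvertible simple object $\mu$ satisfies $\mu^2=\bigoplus_{x\in\Z/5}x$. It has a half-braiding with trivial twist, so unframed tangles of $\mu$-strands define morphisms.

Let $u:\one\to\mu^2$ be an arc. In $\Hom(\one,\mu^4)$, let $\Pi$ be the sum of the two planar pairings. Let $C_{13}$ and $C_{24}$ be the two crossed pairings, with the indicated arc on top. Then
\begin{equation}\label{eq:skein}
 C_{13}+C_{24}=-\ph\,\Pi.
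\end{equation}
Appendix~\ref{app} proves this, and constructs a pivotal fusion category $\cQ=\cK\oplus\cK X$ with
\[
 X^2\cong\one\oplus\mu X,\qquad kX\cong Xk\quad(k\in\cK),
\]
and the following graphical calculus.
\begin{itemize}
\item $X$-strands are unoriented, and a loop has value $\Delta_X=-\ph^2$. Strands from $\cK$ slide over all diagrams made of $X$-strands and the vertices below.
\item There is a rotation-invariant trivalent $X$-vertex from which one $\mu$-strand emerges. This strand may be swung over the legs into any of the three sectors.
\item A tadpole is zero. A bigon is a single $X$-strand, with its two $\mu$-strands joined by an arc.
\item A tetrahedron is $\ph^3$ times the sum, over its three perfect matchings, of the tangle obtained by joining the $\mu$-strands along the matched edges.
\end{itemize}
The usual calculus for $a\in\Fib$ has the same form without $\mu$-strands. A loop has value $\Delta_a=\ph$, and a tetrahedron has value $-1$.

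\subsection{The ambient category}
Let $W$ be the dihedral group of order $8$, with Coxeter generators named $a$ and $X$ and longest element $w_0$. Put $\cP_a=\Fib\boxtimes\cK$, $\cP_X=\cQ$, $\mu_a=\one$ and $\mu_X=\mu$. Write $\Mat_I(\cP)$ for the monoidal category of $I\times I$ matrices of objects of $\cP$.

For $t\in\{a,X\}$, the category $\cP_t$ is a free right $\cK$-module with basis $\one,t$. Left multiplication defines a tensor functor $N_t:\cP_t\to\Mat_2(\cK)$ with
\[
 N_t(k)=\begin{pmatrix}k&0\\0&k\end{pmatrix},\qquad
 N_t(t)=\begin{pmatrix}0&\one\\ \one&\mu_t\end{pmatrix}.
\]
We identify the entries by means of the overcrossing, the cap and the vertex. Applied entrywise, with the shorter element of each coset first, $N_t$ gives a functor
\[
 N_t:\Mat_{W/\langle t\rangle}(\cP_t)\longrightarrow\Mat_W(\cK).
\]
Let $\cT$ be the fiber product of these two functors. An object is a pair $(M_a,M_X)$ with an isomorphism $N_aM_a\cong N_XM_X$. A morphism is a pair of morphisms with the same image.

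For $s,t\in\{a,X\}$, define $\Phi_{s,t}:\cP_s\to\Mat_{W/\langle t\rangle}(\cP_t)$ block-diagonally along the left $s$-orbits. On an orbit of two cosets it is $N_s$, with the shorter coset first, followed by $\cK\subset\cP_t$. A fixed coset occurs only for $s=t$, and there $\Phi_{s,t}$ is the identity functor.

For both $t$, the composite $N_t\Phi_{s,t}$ is canonically the direct sum of copies of $N_s$ over the pairs $\{w,sw\}$. We obtain tensor functors $\cP_a\to\cT$ and $\cP_X\to\cT$ that agree on $\cK$. We keep the names $a,X,k$ for the images.

\subsection{The braid morphism}
\begin{lemma}\label{lem:flat}
$\Hom_\cT(\one,(aX)^4)\ne0$.
\end{lemma}

\begin{proof}
In a matrix category, a morphism $\one\to(aX)^4$ has one component for each closed walk of length $8$ that alternately follows nonzero entries of $a$ and $X$. That component is a morphism from $\one$ to the product of the entries. We define such a morphism $\beta_t$ in $\Mat_{W/\langle t\rangle}(\cP_t)$ for each $t$, and check that $N_a\beta_a=N_X\beta_X$.

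\emph{Walks in $W$.} Identify $W$ with the arcs $[i,i+1]$ of $\mathbb R/8\Z$, with $w_0=[0,1]$. Left multiplication by $a$ crosses an even point, and left multiplication by $X$ crosses an odd point. Right multiplication by $a$ or $X$ is reflection in the \emph{mirror} $\{0,4\}$ or $\{1,5\}$, respectively.

At each step a walk either crosses a point or folds back at it. Folding is possible only while moving away from $w_0$. A fold at an odd point contributes a factor $\mu$, and every other step contributes $\one$. So a closed walk either goes once around the circle, or zigzags between folds $x_i\le0$ and $y_i\ge1$ with $\sum(y_i-x_i)=4$. Up to the choice of base point there are fifteen walks. They are listed by their folds in the table below.

\emph{Walks in $W/\langle t\rangle$.} The mirror of $t$ cuts a walk into \emph{petals}. The image of the walk in $W/\langle t\rangle$ is determined by the cyclic list of distances that the petals reach. The types are $13$, $22$, $112$, $1111$, and the type $4$ in which the walk reaches the opposite point of the mirror. Each meeting with the mirror contributes a factor $t$, which we call a \emph{spoke}. Each odd fold off the mirror contributes a factor $\mu$.

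To each type we assign a morphism in $\cP_t$, its \emph{hub}.
\begin{itemize}
\item For types $4$, $13$ and $22$, the hub is $\Delta_t^{-1}$ times an arc joining the two spokes. If there are two $\mu$-legs, they are joined by an arc on top.
\item For type $112$, the hub is $\Delta_t^{-1}$ times a vertex. For $t=a$, the two $\mu$-legs are joined by an arc. For $t=X$, the one $\mu$-leg is the strand of the vertex.
\item For type $1111$, let $E_{13}$ be the planar pairing of the spokes that leaves petals $1$ and $3$ in one region, and let $E_{24}$ be the other. The hub for $t=X$ is $\ph^{-3}(E_{13}+E_{24})$. The hub for $t=a$ is $E_{13}\otimes\omega_{13}+E_{24}\otimes\omega_{24}$, where
\[
 \omega_{13}=\ph^{-1}C_{13}-\ph^{-2}C_{24},\qquad \omega_{24}=\ph^{-1}C_{24}-\ph^{-2}C_{13}.
\]
\end{itemize}
Each hub is invariant under the rotational symmetries of its type. Let $\Delta(w)$ be the product of the $\Delta_s$ along a reduced word for $w$. At a walk based at a coset with shortest element $w$, define the component of $\beta_t$ to be $\Delta(w)^{-1}$ times the suitably rotated hub.

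By the definition of $N_t$, the component of $N_t\beta_t$ at a walk based at $w'\in W$ is $\Delta(w')^{-1}$ times the following \emph{wheel}. Surround the hub by a rim. The rim is a $t$-strand along each petal on the same side of the mirror as $w_0$, and is empty along the other petals. A spoke continues along the rim where the walk crosses the mirror, and meets the rim in a vertex where the walk folds. The $\mu$-legs of the hub pass over the rim. When $w'$ is the longer element of its coset, the extra factor $\Delta_t^{-1}$ compensates for closing the rim.

Changing the base point only rotates the wheel. It therefore suffices to check that, for each walk, the wheels for $t=a$ and $t=X$ both have the value in the last column.
\[
\begin{array}{l|c|c|l}
\text{folds}&t=a&t=X&\text{value}\\ \hline
\text{none (two directions)}&4&4&1\\
(0,4)&4&13&1\\
(-1,3)&13&22&u\\
(-2,2)&22&13&1\\
(-3,1)&13&4&u\\
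(0,1,0,3)&13&112&u\\
(0,1,-2,1)&112&13&u\\
(0,1,-1,2),\ (0,2,-1,1)&112&112&u\\ \hline
(0,2,0,2)&22&1111&1\\
(-1,1,-1,1)&1111&22&C_{13}\\
(0,1,0,1,0,2)&112&1111&-\ph^{-1}u\\
(-1,1,0,1,0,1)&1111&112&-\ph(\Pi+C_{13})\\
(0,1,0,1,0,1,0,1)&1111&1111&-\ph^{-1}\Pi
\end{array}
\]
The $\mu$-legs are numbered in the order in which the odd folds are listed. Above the dividing line, every wheel is $\Delta_t^{-1}$ times a circle or a theta graph, and has the stated value.

For the remaining rows, we first evaluate the wheel on $E_{13}$. It is $\Delta_t^2$ if the empty petals are $1,3$, and $\Delta_t$ if they are $2,4$. It has a tadpole if only petal $1$ is empty, and is a theta graph if only petal $2$ is empty. It is a circle with two bigons if no petal is empty. The five comparisons are as follows.
\begin{enumerate}
\item For $(0,2,0,2)$, the $a$-wheel is $1$. The $X$-wheel is $\ph^{-3}(\Delta_X^2+\Delta_X)=1$.
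\item For $(-1,1,-1,1)$, the $a$-wheel is $\ph^2\omega_{13}+\ph\,\omega_{24}=C_{13}$. The $X$-wheel is $\Delta_X^{-1}$ times a theta graph under the arc joining the folds at $-1$, which is $C_{13}$.
\item For $(0,1,0,1,0,2)$, the $a$-wheel is $\ph^{-1}$ times a tetrahedron times $u$, which is $-\ph^{-1}u$. The $X$-wheel is $\ph^{-3}\Delta_Xu=-\ph^{-1}u$.
\item For $(-1,1,0,1,0,1)$, the $a$-wheel is $\ph\,\omega_{24}=C_{24}-\ph^{-1}C_{13}$. By \eqref{eq:skein} this is $-\ph(\Pi+C_{13})$. The $X$-wheel is $\Delta_X^{-1}$ times a tetrahedron whose first $\mu$-strand passes over the rim. Its three matchings sum to $\Pi+C_{13}$, and $\Delta_X^{-1}\ph^3=-\ph$.
\item For the last walk, the $a$-wheel is $\ph(\omega_{13}+\omega_{24})=\ph^{-2}(C_{13}+C_{24})=-\ph^{-1}\Pi$. The $X$-wheel is $\ph^{-3}\Delta_X\Pi=-\ph^{-1}\Pi$.
\end{enumerate}
So $(\beta_a,\beta_X)$ is a nonzero morphism of $\cT$.
\end{proof}

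\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Send an object of $\cT$ to the column of its image in $\Mat_W(\cK)$ indexed by $1\in W$. This functor is faithful. Indeed, suppose a morphism vanishes on column $w$, and $wt$ is longer than $w$. Then its $t$-component vanishes on the column $w\langle t\rangle$, so the morphism vanishes on column $wt$. Every column is reached from $1$ in this way.

Let $w$ be a reduced word and $k\in\cK$ simple. The first column of $wk$ has the single entry $k$, in row $w$. By faithfulness, $\End(wk)=\mathbb C$, and there are no nonzero morphisms between these objects for different group elements $w$ or different $k$. Lemma~\ref{lem:flat} and self-duality give nonzero morphisms in both directions between $aXaX$ and $XaXa$. Both are invertible on the first column, so their composite is a nonzero scalar. Hence
\[
 aXaX\cong XaXa.
\]

This relation, the rules $t^2\cong\one\oplus\mu_tt$, and commutation with $\cK$ show that direct sums of the objects $wk$ are closed under products and duals. They form a fusion category of rank $48$ containing $\cP_a$ and $\cQ$. It is $\Z/2$-graded, with $X$ and $\mu$ odd and with $a$ and the invertible objects even.

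Let $\cE$ be its even part and $\cN$ the even part of $\cQ$. The simple objects of $\cN$ are the $x\in\Z/5$ and $\rho=\mu X$, with
\[
 \rho^2\cong\mu^2(\one\oplus\mu X)\cong\textstyle\bigoplus_xx\oplus5\rho.
\]
The simple objects of $\cE$ are $x$, $ax$, $XaXx$, $aXaXx$, and $\rho$, $a\rho$, $\rho a$, $a\rho a$. So $\cE$ has rank $24$, is generated by $a$ and $\cN$, and satisfies $a\rho\not\cong\rho a$ and $a\rho a\rho\cong\rho a\rho a$. Since $\FPdim X=\ph^2$,
\[
 \FPdim\cN=5(1+\ph^4)=15\ph^2,\qquad
 \FPdim\cE=5(1+\ph^2)(1+\ph^4)(1+\ph^6)=150\ph^6.
\]
The centralizer of $a$ in $\cN$ is the pointed part, of index $1+\ph^4\notin\Z$. By Lemma~\ref{lem:adm}, the composite is not standard.

It remains to show that $\cN$ is Fibonacci-free. Suppose $b\in\cN(B,B)$ is a Fibonacci object. By Lemma~\ref{lem:type}(1), which does not use Fibonacci-freeness, the left low simple objects $M\in\cN(B,\one)$ satisfy
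\[
 \sum d(M)^2=\frac{15\ph^2}{1+\ph^2}=3\sqrt5\,\ph.
\]
They form a union of right $\Z/5$-orbits. A free orbit contributes $5d(M)^2$. A fixed $M$ is a right module over the five-dimensional algebra formed by the invertible summands of $M^*M$. As in Lemma~\ref{lem:red}, $d(M)^2/5$ is then an algebraic integer. So $5$ divides $3\sqrt5\,\ph$, which is false.
\end{proof}

\section{Conclusion and open problems}

The finite composites of $\Fib$ with a weakly integral category are now completely described. For a Fibonacci-free category, the same description can fail only through a quadratic bimodule, and Theorem~\ref{thm:exotic} shows that it can fail.

We have not classified the nonstandard composites. By the proof of Proposition~\ref{prop:key}, each one contains a relation $(aXaX^*\cdots)\cong(XaX^*a\cdots)$ with $m$ letters $a$ on each side, where $d(X)>1$ is a unit. Our example has $m=2$ and $d(X)=\ph^2$. Its Hecke parameters $(q,q^2)$, with $q=\ph^2$, are formally those of the twisted group of type ${}^2A_3$. This suggests looking for an analogue of ${}^3D_4$, with $m=3$ and $d(X)=\ph^3$. We do not know which pairs $(m,d(X))$ occur. Second factors that are not Fibonacci-free also remain open in general.

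\appendix
\section{Construction of the quadratic category}\label{app}

\subsection{The coefficient category}
Let $\zeta=e^{2\pi i/5}$. Let $\cK$ be the Tambara--Yamagami category of $\Z/5$ with bicharacter $\zeta^{xy}$ and parameter $\tau=-1/\sqrt5$. Give it the spherical structure in which $\mu$ is symmetrically self-dual. Its cup $u$ and cap $n$ then satisfy $nu=\delta:=-\sqrt5$. Put $e=un$.

Half-braidings on $\mu$ are indexed by a quadratic refinement $q$ of the bicharacter and a square root of $\tau\sum_xq(x)$. The self-braiding acts on $x\subset\mu^2$ by this root times $q(x)^{-1}$ \cite[Section~4]{GNN}. Since $\sum_x\zeta^{\pm2x^2}=-\sqrt5$, we may take $q$ even and the root equal to $1$.

We obtain a self-dual object of $Z(\cK)$ whose self-braiding $\sigma$ acts on $x$ by $\zeta^{2x^2}$ or by its inverse; the choice plays no role. Thus $u,n,\sigma$ are morphisms in $Z(\cK)$. We have $\sigma u=u$ and $n\sigma=n$, and the partial traces of $\sigma$ are $1$. Comparing eigenvalues gives
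\[
 \sigma+\sigma^{-1}=-\ph(1+e),
\]
which is \eqref{eq:skein}. This is a Galois conjugate of the Kauffman relation of the pentagon spin model \cite{Ja}.

Put $\Delta=-\ph^2$, so that $\delta=\Delta-\Delta^{-1}$, and set
\[
 f=-\ph(1+e+\sigma),\qquad\bar f=-\ph(1+e+\sigma^{-1}).
\]
Comparing eigenvalues again gives
\begin{equation}\label{eq:f}
 fu=-\Delta^{-1}u,\qquad nf=-\Delta^{-1}n,\qquad f^2=\sigma-\Delta^{-1}e,\qquad f\bar f=1-\Delta^{-1}e.
\end{equation}

\subsection{The associator}
Let $\cQ=\cK\oplus\cK X$, with $XX=\one\oplus\mu X$ and $(kU)(lV)=kl(UV)$ for $U,V\in\{\one,X\}$. The associator of $kU$, $lV$, $jV'$ first moves the coefficient of $UV$ past $j$ by its half-braiding. It then applies the associator of $U,V,V'$, which is trivial unless all three are $X$.

Both bracketings of $XXX$ equal $\mu\oplus(\one\oplus\mu^2)X$. On these we take the identity of $\mu$ and the matrix
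\[
 F=\begin{pmatrix}\Delta^{-1}&\Delta^{-1}n\\u&f\end{pmatrix}\in\End(\one\oplus\mu^2).
\]
All entries are morphisms in $Z(\cK)$, so only the pentagon for four copies of $X$ needs checking. Its component at $\one$ is $F^2=1\oplus\sigma$, which follows from \eqref{eq:f}. In particular $F$ is invertible.

For the component at $X$, order the two internal labels of a tree as $(\one,X)$, $(X,\one)$, $(X,X)$. The coefficient object is $\mu\oplus\mu\oplus\mu^3$. Let the subscripts $1$ and $2$ refer to the first two and last two factors of $\mu^3$. The pentagon is $PQP=QSQ$, where
\[
 P=\begin{pmatrix}\Delta^{-1}&0&\Delta^{-1}n_1\\0&1&0\\u_1&0&f_1\end{pmatrix},\quad
 Q=\begin{pmatrix}1&0&0\\0&\Delta^{-1}&\Delta^{-1}n_2\\0&u_2&f_2\end{pmatrix},\quad
 S=\begin{pmatrix}0&1&0\\1&0&0\\0&0&\sigma_1\end{pmatrix}.
\]
Two entries are zigzag identities, and the other seven are
\begin{gather}
 n_1f_2u_1=-\Delta^{-1},\quad n_2\sigma_1u_2=1,\quad n_2f_1=n_2\sigma_1f_2,\quad f_1u_2=f_2\sigma_1u_2,\label{eq:p1}\\
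 \Delta^{-1}n_1+n_1f_2f_1=n_2,\qquad\Delta^{-1}u_1+f_1f_2u_1=u_2,\label{eq:p2}\\
 \Delta^{-1}e_1+f_1f_2f_1=f_2\sigma_1f_2.\label{eq:p3}
\end{gather}
The identities \eqref{eq:p1} follow by expanding $f$ and applying isotopy. Isotopy also gives $n_1f_2=n_2\bar f_1$ and $f_2u_1=\bar f_1u_2$. So \eqref{eq:p2} follows from \eqref{eq:f}.

We check \eqref{eq:p3} on $\Hom(\mu,\mu^3)=\mathbb C[\Z/5]$. Here $\sigma_1$ is diagonal and $\sigma_2$ is its Fourier conjugate. The even functions have the basis $p=u_1$, $q=u_2$, $r=\sigma_1u_2$. In this basis $e_1$ has first row $(\delta,1,1)$ and other rows zero, and
\[
 \sigma_1=\begin{pmatrix}1&0&-\ph\\0&0&-1\\0&1&-\ph\end{pmatrix},\quad
 f_1=\begin{pmatrix}\ph^{-2}&-\ph&1\\0&-\ph&\ph\\0&-\ph&1\end{pmatrix},\quad
 f_2=\begin{pmatrix}1&0&-\ph\\1&\ph^{-2}&-\ph\\\ph&0&-\ph\end{pmatrix}.
\]
Both sides of \eqref{eq:p3} send $p,q,r$ to $p+\ph^{-2}q$, $-\ph^{-1}(p+q+r)$, $-\ph^{-1}p$, respectively.

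On the odd functions, $e_i=0$ and $\sigma_i^2=-\ph\sigma_i-1$. There \eqref{eq:p3} reduces to
\begin{equation}\label{eq:odd}
 \sigma_1+\sigma_2+\ph(\sigma_1\sigma_2+\sigma_2\sigma_1+\sigma_1\sigma_2\sigma_1)=0.
\end{equation}
The operators $\sigma_1,\sigma_2$ have eigenvalues $\lambda^{\pm1}$, where $\lambda=\zeta^2$. They satisfy the braid relation and have no common eigenvector. In a suitable basis they are therefore
\[
 \sigma_1=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
 \sigma_2=\begin{pmatrix}\lambda^{-1}&0\\-1&\lambda\end{pmatrix}.
\]
Since $\lambda+\lambda^{-1}=-\ph$, we get $\sigma_1+\sigma_2=\bigl(\begin{smallmatrix}-\ph&1\\-1&-\ph\end{smallmatrix}\bigr)$. The bracket in \eqref{eq:odd} is $\bigl(\begin{smallmatrix}1&-1/\ph\\1/\ph&1\end{smallmatrix}\bigr)$. This proves \eqref{eq:odd}, and hence the pentagon.

\subsection{The graphical rules}
Take the inclusion $\one\to XX$ as the cup, and $\Delta$ times the projection $XX\to\one$ as the cap. The upper left entries of $F$ and $F^{-1}$ give the zigzag identities. So $\cQ$ is a fusion category, and an $X$-loop has value $\Delta$.

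The vertex is the projection $XX\to\mu X$. By the definition of the associator, a strand from $\cK$ slides across the vertex, and crosses its $\mu$-strand by the half-braiding of that strand. We draw the sliding strand on top.

The associator is the identity on the summand $\mu\subset XXX$. This says that the vertex is invariant under a one-click rotation, with its $\mu$-strand swung over a leg. Hence the self-duality of $X$ extends the pivotal structure of $\cK$. The entry $u$ of $F$ identifies the rotated vertex with the inclusion $\mu X\to XX$, with its $\mu$-leg bent. This gives the tadpole and bigon rules.

Finally, the entry $f$ says that the tetrahedron of the move $(X_1X_2)X_3\to X_1(X_2X_3)$ equals $\Delta f=\ph^3(1+e+\sigma)$. The term $e$ joins the $\mu$-strands along the two internal edges. The term $1$ joins them along $X_2$ and the output. The matching along $X_1$ and $X_3$ gives the crossing $\sigma$, because the strand from the vertex $X_2X_3$ passes over $X_1$. This is the tetrahedron rule of Section~\ref{ss:calc}.

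\end{document}
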